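\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\title[A Short Proof of Unique Prime Decomposition]{A Short Proof of Unique Prime Decomposition for Wreath Product Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the unique prime decomposition theorem of Sizemore and Winchester for tensor products of wreath product II$_1$ factors. The argument follows one quadratic form through three explicit bimodules. Popa's intertwining criterion is the only result of deformation/rigidity theory that we quote.
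\end{abstract}

\maketitle \tableofcontents

\section*{Introduction}

How much of the construction of a II$_1$ factor can be read off from the factor itself? By the work of Connes \cite{Co76}, an amenable factor retains almost none of it. For non-amenable factors, a basic test is to find all the ways in which a given factor splits as a tensor product.

A II$_1$ factor is called prime if it is not a tensor product of two II$_1$ factors. Popa \cite{Po83} found the first examples, which were non-separable. Primeness was later proved by Ge \cite{Ge98} for the free group factors, by Ozawa \cite{Oz03} for i.c.c.\ hyperbolic groups, by Peterson \cite{Pe06} for groups with positive first $\ell^2$-Betti number, and by Popa \cite{Po06} for Bernoulli crossed products by non-amenable groups.

One then asks whether a tensor product of prime factors determines them, up to order and amplification. Ozawa and Popa \cite{OP03} showed that it does for hyperbolic groups. The subject of this paper is the corresponding theorem for wreath products.

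\begin{thm}[Sizemore--Winchester, \cite{SW11}]\label{main}
For $1\le i\le n$, let $A_i$ be a non-trivial amenable group and $H_i$ a non-amenable group. Suppose that
\[
M=L(A_1\wr H_1)\ot\cdots\ot L(A_n\wr H_n)=Q_1\ot\cdots\ot Q_k,
\]
where the $Q_j$ are diffuse von Neumann algebras and $k\ge n$. Then $k=n$, and the $Q_j$ can be reordered so that $L(A_i\wr H_i)\simeq Q_i^{t_i}$ for all $i$, with $t_i>0$ and $t_1\cdots t_n=1$.
\end{thm}

The original proof uses a theorem of Popa and Vaes on relative amenability \cite{PV11} to find a deformation that converges uniformly on a large subalgebra. It locates this subalgebra with a structure theorem from \cite{CPS11}, and then improves the location by controlling relative commutants and normalizers. Further results on such products appear in \cite{Su19, Dr22}, and Hoff \cite{Ho15} gave a criterion for unique factorization under a mixing hypothesis. The work closest to ours is that of Isono and Marrakchi \cite[Theorem C]{IM19}, whose result is more general in that the base need not be amenable. They combine the mixing of the Bernoulli shift with weakly bicentralized subalgebras and with the bimodule characterization of fullness from \cite{BMO19}, which rests on Connes' spectral gap theorem.

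Our contribution is a simpler proof of Theorem \ref{main}. Write $M=N\ot L(A_n\wr H_n)$. We show that if no corner of $Q_j'\cap M$ embeds in $N$, then the deformation of the last wreath product converges uniformly on the unitaries of $Q_j$. This cannot happen for all $j$, because the $Q_j$ generate $M$. The intertwining needed for an induction on $n$ thus comes out at once, and no rigid subalgebra has to be located. We use no mixing, normalizers, relative amenability or ultrapowers. We also avoid Connes' theorem, by slicing finitely many group unitaries to get the spectral gap of a tensor factor.

Several ingredients are borrowed. The deformation is a minor variant of Ioana's \cite{Io06}. The spectral gap principle and the transversality inequality are Popa's \cite{Po06}, and applying spectral gap to each tensor factor in turn is familiar from proofs of primeness. The idea that a full tensor factor behaves as if it had property (T), on bimodules weakly contained in $L^2(M)$, is from \cite[Lemma 5.2]{IM19}; Proposition \ref{gap} is an elementary instance of it. Section \ref{sec:main} follows \cite{OP03}. We prove all of these in the form in which we use them.

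\section{Preliminaries}

Groups are discrete, of any cardinality, and $u_g$ denotes the canonical unitary of a group element $g$. Traces are denoted by $\tau$, and $E_N$ is the trace preserving conditional expectation onto $N$. For a vector $\eta$ in a bimodule we write $[x,\eta]=x\eta-\eta x$.

\medskip
\noindent\textbf{Intertwining by Bimodules:} We will use the following criterion \cite[Theorem 2.1 and Corollary 2.3]{Po03}.

\begin{thm}[Popa, \cite{Po03}]\label{popa}
For von Neumann subalgebras $P,N$ of a tracial von Neumann algebra $M$, the following are equivalent:
\begin{enumerate}
\item There are non-zero projections $p\in P$ and $r\in N$, a unital normal $*$-homomorphism $\varphi:pPp\to rNr$ and a non-zero partial isometry $v\in rMp$ such that $vx=\varphi(x)v$ for all $x\in pPp$.
\item No net $x_\lambda\in\U(P)$ satisfies $\|E_N(ax_\lambda b)\|_2\to0$ for all $a,b\in M$.
\end{enumerate}
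\end{thm}

When these conditions hold we write $P\prec_M N$.

\medskip
\noindent\textbf{Deformation of Wreath Products:} Let $\Gamma=A\wr H=(\bigoplus_H A)\rtimes H$, with $A$ non-trivial and $H$ infinite. The \emph{support} of $g=(a_\ell)_{\ell\in H}\,h\in\Gamma$ is the finite set $\{\ell: a_\ell\ne1\}$, and $|g|$ is its size. Put $\tilde A=A*\{1,\sigma\}$, where $\sigma$ has order two, and $\tilde\Gamma=\tilde A\wr H$. Given a tracial von Neumann algebra $N$, let
\[
M=N\ot L(\Gamma)\subset\tilde M=N\ot L(\tilde\Gamma).
\]
Conjugation by the unitary $z_t=\cos t+i(\sin t)u_\sigma$ in every copy of $L(\tilde A)$ commutes with the shift action of $H$. It therefore extends to a trace preserving automorphism $\theta_t$ of $\tilde M$ that fixes $N$ and $L(H)$ pointwise.

Set $\rho=\cos^2t$. For $a\in A\setminus\{1\}$, none of $\sigma a$, $a\sigma$, $\sigma a\sigma$ lies in $A$, so $E_{L(A)}(z_tu_az_t^*)=\rho u_a$. Hence $E_M(\theta_t(u_g))=\rho^{|g|}u_g$ for $g\in\Gamma$. For $y=\sum_g y_g\otimes u_g\in M$ this gives
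\begin{equation}\label{trans}
\begin{aligned}
\|\theta_t(y)-y\|_2^2&=2\sum_g(1-\rho^{|g|})\|y_g\|_2^2\\
&\le 2\sum_g(1-\rho^{2|g|})\|y_g\|_2^2=2\|\theta_t(y)-E_M(\theta_t(y))\|_2^2.
\end{aligned}
\end{equation}
The first line shows that $\|\theta_t(y)-y\|_2\to0$ as $t\to0$, for each $y\in M$. Since $|g|$ is unbounded, it also shows that
\begin{equation}\label{nonunif}
\sup_{g\in\Gamma}\|\theta_t(u_g)-u_g\|_2=\sqrt2\qquad\text{for }0<t<\pi/2.
\end{equation}

\medskip
\noindent\textbf{Spectral Gap of Wreath Products:} The non-amenability of the groups $H_i$ enters through the following well known fact.

\begin{lem}\label{full}
Let $G=\Gamma_1\times\cdots\times\Gamma_n$, where $\Gamma_i=A_i\wr H_i$ is as in Theorem \ref{main}. There are a finite set $S\subset G$ and a constant $C>0$ such that
\[
\|\xi-\tau(\xi)1\|^2\le C\sum_{s\in S}\|[u_s,\xi]\|^2\qquad\text{for all }\xi\in\ell^2(G)=L^2(L(G)).
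\]
In particular $G$ and the $\Gamma_i$ are i.c.c.
\end{lem}

\begin{proof}
First let $G=A\wr H$. An element of $H$ that commutes with $g\in G\setminus H$ preserves the support of $g$, which is finite and non-empty. So $H$ acts by conjugation on $G\setminus H$ with finite stabilizers, and $\ell^2(G\setminus H)$ embeds in a multiple of the regular representation of $H$. As $H$ is non-amenable, there are a finite set $S_0\subset H$ and $C_0>0$ with
\[
\|1_{G\setminus H}\,\xi\|^2\le C_0\sum_{s\in S_0}\|[u_s,\xi]\|^2\qquad\text{for all }\xi\in\ell^2(G).
\]
Take $a\neq1$ in one of the copies of $A$. Conjugation by $a$ maps $H\setminus\{1\}$ into $G\setminus H$, so
\[
\|1_{H\setminus\{1\}}\,\xi\|\le\|1_{G\setminus H}(u_a\xi u_a^*)\|\le\|1_{G\setminus H}\,\xi\|+\|[u_a,\xi]\|.
\]
Thus $S=S_0\cup\{a\}$ works. For general $n$, apply this case on each coset of $\Gamma_i$ to bound the part of $\xi$ supported on $\{g:g_i\ne1\}$, and sum over $i$. Finally, the indicator function of a finite non-trivial conjugacy class would violate the inequality.
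\end{proof}

\section{Spectral Gap and Intertwining for Wreath Products}

In this section $M=L(G)$, with $G$ as in Lemma \ref{full}. We write $\Gamma=A\wr H$ for $\Gamma_n$ and put $N=L(\Gamma_1\times\cdots\times\Gamma_{n-1})$, so that $M=N\ot L(\Gamma)$ carries the deformation $\theta_t$. Our aim is to intertwine the relative commutant of one of the $Q_j$ into $N$.

We begin by passing the spectral gap of $M$ to its tensor factors.

\begin{lem}\label{energy}
Let $M=P\ot Q$. There is a sequence $(p_m)$ in $P$, with $\sum_m p_m^*p_m$ and $\sum_m p_mp_m^*$ bounded, such that the form $\cE(\eta)=\sum_m\|[p_m,\eta]\|^2$ satisfies
\begin{equation}\label{one}
\|[x,\eta]\|^2\le\cE(\eta)\qquad\text{for all }x\in\U(P)
\end{equation}
and all $\eta\in L^2(M)$.
\end{lem}

\begin{proof}
Take $S$ and $C$ from Lemma \ref{full}, and an orthonormal basis $(\beta_\alpha)$ of $L^2(Q)$. For $s\in S$, expand $u_s=\sum_\alpha p_{s,\alpha}\otimes\beta_\alpha$. Each $p_{s,\alpha}$ lies in $P$, being the slice of $u_s$ by the normal functional $\langle\,\cdot\,,\beta_\alpha\rangle$ on $Q$. For $\xi\in L^2(P)$ we have
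\[
u_s(\xi\otimes1)=\sum_\alpha p_{s,\alpha}\xi\otimes\beta_\alpha,\qquad(\xi\otimes1)u_s=\sum_\alpha\xi p_{s,\alpha}\otimes\beta_\alpha.
\]
Taking norms gives $\sum_\alpha p_{s,\alpha}^*p_{s,\alpha}=\sum_\alpha p_{s,\alpha}p_{s,\alpha}^*=1$. In particular only countably many $p_{s,\alpha}$ are non-zero. Lemma \ref{full}, applied to $\xi\otimes1$, gives for $x\in\U(P)$
\[
\|[x,\xi]\|^2\le4\|\xi-\tau(\xi)1\|^2\le4C\sum_{s,\alpha}\|[p_{s,\alpha},\xi]\|^2.
\]
Let $(p_m)$ list the non-zero terms $2\sqrt C\,p_{s,\alpha}$. Then \eqref{one} holds on $L^2(P)$, and so on $L^2(M)$, which as a $P$-bimodule is a direct sum of copies of $L^2(P)$.
\end{proof}

Fix such a sequence. Then $\sum_m\|p_m\|_2^2<\infty$, and the same formula defines a bounded quadratic form $\cE$ on every $M$-bimodule. Along with \eqref{one}, we consider the inequality
\begin{equation}\label{two}
2\|\eta\|^2\le\cE(\eta).
\end{equation}
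We say that a bimodule satisfies \eqref{one} or \eqref{two} if all of its vectors do. Both conditions pass to direct sums. They also pass to the following kind of limit. Call a vector $\xi$ \emph{tracial} if $\|x\xi\|=\|\xi x\|=\|x\|_2$ for all $x\in M$.

\begin{lem}\label{limit}
Let $\xi\in\cH$ and $\xi_\lambda\in\cH_\lambda$ be tracial vectors in $M$-bimodules. Suppose that $\langle x\xi_\lambda,\xi_\lambda y\rangle\to\langle x\xi,\xi y\rangle$ for all $x,y$ in a subset of $M$ that is total in $L^2(M)$. If every $\cH_\lambda$ satisfies \eqref{one}, then so does the closed span of $M\xi M$. The same is true of \eqref{two}.
\end{lem}

\begin{proof}
The inner products are bounded by $\|x\|_2\|y\|_2$, so they converge for all $x,y\in M$. Given a finite sum $\eta=\sum_i a_i\xi b_i$ with $a_i,b_i\in M$, put $\eta_\lambda=\sum_i a_i\xi_\lambda b_i$. Expanding the squares, we get $\|\eta_\lambda\|\to\|\eta\|$ and $\|[x,\eta_\lambda]\|\to\|[x,\eta]\|$ for all $x\in M$. Moreover
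\[
\|[p_m,\eta_\lambda]\|\le2\|p_m\|_2\sum_i\|a_i\|\|b_i\|,
\]
so the series $\cE(\eta_\lambda)$ converges uniformly in $\lambda$, and $\cE(\eta_\lambda)\to\cE(\eta)$. Each inequality therefore passes to $\eta$, and then to the closure by continuity.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{gap}
Let $M=P\ot Q$. If $P\nprec_M N$, then $L^2(\tilde M)\ominus L^2(M)$ satisfies \eqref{two}.
\end{prop}

\begin{proof}
Consider the $M$-bimodule $\cK=L^2(N)\otimes\ell^2(\Gamma)\otimes\ell^2(\Gamma)$. Here $N$ acts on both sides of the first leg, while $L(\Gamma)$ acts on the left of the second leg and on the right of the third. The vector $\zeta=1\otimes\delta_1\otimes\delta_1$ is tracial and cyclic, and
\[
\langle x\zeta,\zeta y\rangle=\tau(y^*E_N(x))\qquad\text{for }x,y\in M.
\]
All the tracial vectors below have first leg $1\in L^2(N)$, so it suffices to check the hypothesis of Lemma \ref{limit} for $x=u_g$ and $y=u_{g'}$ with $g,g'\in\Gamma$. Note that for $w\in\tilde\Gamma$ the vector $u_w\in L^2(\tilde M)$ is tracial, and
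\begin{equation}\label{coef}
\langle u_gu_w,u_wu_{g'}\rangle=\begin{cases}1&\text{if }gw=wg',\\0&\text{otherwise.}\end{cases}
\end{equation}

\smallskip
\emph{Step 1: $\cK$ satisfies \eqref{one}.} For $(g,g')\ne(1,1)$, the set $\{w\in\Gamma:gw=wg'\}$ is either empty or a coset of the centralizer of $g\neq1$, which has infinite index as $\Gamma$ is i.c.c. A group is never covered by finitely many cosets of subgroups of infinite index \cite{Ne54}. So there is a net $w_\lambda\in\Gamma$ that eventually avoids each of these sets. By \eqref{coef}, Lemma \ref{limit} applies to $\xi_\lambda=u_{w_\lambda}\in L^2(M)$ and $\xi=\zeta$, and the claim follows from Lemma \ref{energy}.

\smallskip
\emph{Step 2: $\cK$ satisfies \eqref{two}.} Since $P\nprec_M N$, there is a net $x_\lambda\in\U(P)$ as in Theorem \ref{popa}(2). For $a,b,c,d\in M$,
\[
|\langle x_\lambda a\zeta b,\,c\zeta dx_\lambda\rangle|\le\|b\|\,\|d\|\,\|E_N(c^*x_\lambda a)\|_2\to0.
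\]
By density, $\langle x_\lambda\eta,\eta x_\lambda\rangle\to0$ for every $\eta\in\cK$. Step 1 now gives
\[
2\|\eta\|^2=\lim_\lambda\|[x_\lambda,\eta]\|^2\le\cE(\eta).
\]

\smallskip
\emph{Step 3: $L^2(\tilde M)\ominus L^2(M)$ satisfies \eqref{two}.} This bimodule is the direct sum of the closed spans of $Mu_wM$, over the double cosets $\Gamma w\Gamma\ne\Gamma$ in $\tilde\Gamma$. Fix such a $w=(a_\ell)_{\ell\in H}\,h$ and put $\Sigma=\Gamma\cap w\Gamma w^{-1}$.

The set $\Delta=\{\ell:a_\ell\notin A\}$ is finite and non-empty. Multiplying $w$ on the right by an element of $\Gamma$ leaves $\Delta$ unchanged. Multiplying it on the left by $g\in\Gamma$ translates $\Delta$ by the image of $g$ in $H$. Since $\Sigma w\subset w\Gamma$, the image of $\Sigma$ in $H$ preserves $\Delta$ and is therefore finite. As $\bigoplus_HA$ is amenable, so is $\Sigma$.

Let $F$ run through a left F{\o}lner net of $\Sigma$, and put
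\[
\xi_F=|F|^{-1/2}\sum_{\gamma\in F}1\otimes\delta_\gamma\otimes\delta_{w^{-1}\gamma^{-1}w}\in\cK.
\]
This vector is tracial, because its terms have pairwise orthogonal second legs and pairwise orthogonal third legs. Comparing terms, we find
\[
\langle u_g\xi_F,\xi_Fu_{g'}\rangle=\begin{cases}|gF\cap F|/|F|&\text{if }gw=wg',\\0&\text{otherwise.}\end{cases}
\]
In the first case $g\in\Sigma$, so these numbers converge to \eqref{coef}. By Step 2 and Lemma \ref{limit}, the closed span of $Mu_wM$ satisfies \eqref{two}.
\end{proof}

We now apply the proposition to all the factors of a decomposition at once.

\begin{thm}\label{locate}
If $M=Q_1\ot\cdots\ot Q_k$, then $Q_j'\cap M\prec_M N$ for some $j$.
\end{thm}

\begin{proof}
Suppose not. Fix $j$ and apply Proposition \ref{gap} to $P=Q_j'\cap M$ and $Q=Q_j$. For $y\in\U(Q_j)$, put $\eta=\theta_t(y)-E_M(\theta_t(y))$. The map $E_M$ is $M$-bimodular and $\theta_t(y)$ commutes with $\theta_t(p_m)$, so
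\[
\|[p_m,\eta]\|\le\|[p_m,\theta_t(y)]\|_2\le2\|\theta_t(p_m)-p_m\|_2.
\]
Together with \eqref{trans} and \eqref{two}, this gives
\[
\|\theta_t(y)-y\|_2^2\le2\|\eta\|^2\le\cE(\eta)\le4\sum_m\|\theta_t(p_m)-p_m\|_2^2.
\]
The right side does not depend on $y$, and it tends to $0$ with $t$ by dominated convergence. Thus $\theta_t\to\mathrm{id}$ uniformly on $\U(Q_j)$ for every $j$. We may therefore fix $0<t<\pi/2$ such that $\|\theta_t(u)-u\|_2\le1/2$ for all $u$ in the group $\mathcal G=\U(Q_1)\cdots\U(Q_k)$.

Let $v\in L^2(\tilde M)$ be the vector of least norm in the closed convex hull of $\{\theta_t(u)u^*:u\in\mathcal G\}$. Then $\|v-1\|_2\le1/2$. By uniqueness of $v$, we have $\theta_t(u)v=vu$ for all $u\in\mathcal G$, and hence for all $u\in\mathcal G''=M$. It follows that
\[
\|\theta_t(u_g)-u_g\|_2\le2\|v-1\|_2\le1\qquad\text{for all }g\in\Gamma,
\]
contrary to \eqref{nonunif}.
\end{proof}

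\section{Proof of the Main Theorem}\label{sec:main}

It remains to cancel one tensor factor at a time. The following is a form of \cite[Proposition 12]{OP03}. We include the argument in order to keep track of the amplification constants.

\begin{prop}[Ozawa--Popa, \cite{OP03}]\label{split}
Let $M=N\ot R=P\ot Q$, where $N,R,P,Q$ are II$_1$ factors. If $P\prec_MN$, then there are a finite factor $D$ and $s>0$ such that
\[
N\simeq P^s\ot D\qquad\text{and}\qquad Q\simeq D\ot R^s.
\]
\end{prop}

\begin{proof}
Take $p,r,\varphi,v$ as in Theorem \ref{popa}. The projection $vv^*$ commutes with $\varphi(pPp)$, so it lies in $D_0\ot R$, where $D_0=\varphi(pPp)'\cap rNr$. Its center valued trace in $D_0\ot R$ dominates $\varepsilon e$ for some $0<\varepsilon<1$ and some non-zero central projection $e\in D_0$. If $f\in R$ is a projection of trace $\varepsilon$, then $e\otimes f$ is subequivalent to $vv^*$ in $D_0\ot R$. After multiplying $v$ on the left by a partial isometry of $D_0\ot R$, we may thus assume that $vv^*=e\otimes f$. Since $v^*v$ commutes with $pPp$, it equals $p\otimes q$ for a projection $q\in Q$.

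Conjugation by $v$ is now an isomorphism
\[
pPp\ot qQq\longrightarrow eNe\ot fRf.
\]
It carries $pPp\otimes q$ onto $P_0\otimes f$, where $P_0=\varphi(pPp)e\simeq pPp$. Put $D=P_0'\cap eNe$. Taking relative commutants gives $qQq\simeq D\ot fRf$, so $D$ is a factor. As $P_0\otimes f$ and $D\ot fRf$ generate $eNe\ot fRf$, the commuting factors $P_0$ and $D$ generate the finite factor $eNe$. Hence $eNe\simeq pPp\ot D$. Finally, $\tau(v^*v)=\tau(vv^*)$ shows that $\tau(p)/\tau(e)=\tau(f)/\tau(q)$, and we take $s$ to be this number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{full}, $M$ is a II$_1$ factor, and hence so is each of the diffuse algebras $Q_j$. Write $M=N\ot R$ with $R=L(A_n\wr H_n)$. By Theorem \ref{locate}, after reordering we have
\[
P:=Q_1\ot\cdots\ot Q_{k-1}\prec_MN.
\]

We use induction on $n$. If $n=1$, then $N=\mathbb C$. No corner of a II$_1$ factor has a unital $*$-homomorphism to $\mathbb C$, so $k=1$ and $Q_1=M$.

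Let $n\ge2$. Proposition \ref{split}, with $Q=Q_k$, gives
\[
N\simeq Q_1^s\ot Q_2\ot\cdots\ot Q_{k-1}\ot D,\qquad Q_k\simeq D\ot R^s.
\]
If $D$ were diffuse, then $N$ would be a tensor product of $k>n-1$ diffuse algebras, contrary to the induction hypothesis. So $D\simeq M_d(\mathbb C)$ for some $d$, and
\[
N\simeq Q_1^{sd}\ot Q_2\ot\cdots\ot Q_{k-1},\qquad Q_k\simeq R^{sd}.
\]
The induction hypothesis now gives $k-1=n-1$ and, after reordering $Q_1,\dots,Q_{n-1}$, isomorphisms $L(A_i\wr H_i)\simeq Q_i^{t_i}$ for $i<n$ with $t_1\cdots t_{n-1}=sd$. Put $t_n=1/(sd)$. Then $L(A_n\wr H_n)\simeq Q_n^{t_n}$ and $t_1\cdots t_n=1$.
\end{proof}

\end{document}
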